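\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{Defi}{Definition}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hg}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\stat}{\operatorname{stat}}

\title{Colored-neighborhood convergence of sparse graphs\\ does not imply right-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a sequence of bounded degree graphs which is
colored-neighborhood-convergent (local-global convergent), but along which the
free energy of a fixed soft-core model has no limit. This proves a conjecture
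of Borgs, Chayes and Gamarnik. It also shows that colored-neighborhood-convergence
does not imply large deviations convergence, and that the local-global limit of a
sequence does not determine its free energies.

The proof hides a linear code of unusually large dimension in a random graph,
removes it, and hides it again, infinitely often. The main step shows that this can
be done while preserving the statistics of all colorings of the earlier graphs.
\end{abstract}

\section{Introduction}

For sequences of graphs with bounded degrees there are several competing notions of
convergence. \emph{Left-convergence} records the frequencies of small
neighborhoods. Two notions go further and capture global structure.
\emph{Right-convergence} asks that the free energy
\[
f(\G_n,\Hg)=-\frac1{|V(\G_n)|}\log\hom(\G_n,\Hg)
\]
converge for every target graph $\Hg$ with positive weights \cite{BCKL,BCG}.
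\emph{Colored-neighborhood-convergence}, also called local-global convergence, asks
that the set of neighborhood statistics achievable by colorings of $\G_n$ converge
\cite{BR,HLS}. The first notion counts colorings, and the second says which ones
exist.

Borgs, Chayes and Gamarnik \cite{BCG} introduced large deviations (LD)
convergence and determined all implications between left, right, partition and
LD-convergence. They could not place colored-neighborhood-convergence in this
picture, and conjectured that it does not imply right-convergence. In this paper we
prove their conjecture.

\begin{theorem}\label{thm:main}
There exist a soft-core graph $\Hg$ and a colored-neighborhood-convergent sequence
of bounded degree graphs $\G_i$ such that $f(\G_i,\Hg)$ does not converge. The
sequence converges locally to a tree.
\end{theorem}

Since LD-convergence implies right-convergence \cite{BCG}, the sequence is not
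LD-convergent either. Passing to subsequences, we obtain two right-convergent
sequences which have the same limit graphing in the sense of \cite{HLS} and
different free energies. Thus the local-global limit determines the ground state
energy of every local model, but not its entropy.

It is well known that free energies are not determined by the local limit. Bipartite
and non-bipartite random regular graphs give one example \cite{BCKL,BCG}. Airey,
Bowen and Lynch \cite{ABL} obtained two different positive entropies for one model by
comparing a planted and a uniform ensemble. Such examples are built by planting a
coloring, which is exactly the kind of structure that colored-neighborhood
statistics record. For Theorem~\ref{thm:main} we need entropy that is not explained
by any coloring. We also need to prove that two different sequences have the same
local-global limit, which requires control of \emph{all} their colorings.

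Our source of entropy is a family of Tanner codes \cite{Ta} of large girth which have
many more constraints than variables and yet have positive rate. We obtain them by
restricting canonical forms on Shimura surfaces to a configuration of rational
curves. This follows the pattern of algebraic geometry codes \cite{TVZ} and of
Serre's restriction of modular forms to the supersingular locus \cite{Se}. The
geometric input is due to Tian and Xiao \cite{TX1,TX2}. Tanner codes with low local
rate were studied, by other constructions, in \cite{DLZ,KT}. For us the codes are
only a building block. The target $\Hg$ searches for such a code on a sparse
subgraph, and finds none in a random block model.

We then build graphs which alternately do and do not contain the code, each
reproducing the colored statistics of its predecessor with a small error. The sets of
statistics nearly increase, so they converge, while the free energy oscillates. The
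difficulty is to insert the code without losing a given coloring. This requires
reproducing the coloring on the rigid graph which carries the code. Colorings of
random graphs cannot in general be produced by local algorithms \cite{GS,RV}, so
this is not automatic. We prove that it becomes possible after the coloring is
restricted to a sparse random set of edges. The proof uses first moment entropy
inequalities in the spirit of \cite{Bo,BS}, and hidden gradings, an idea borrowed
from spatial coupling \cite{KRU}.

The paper is organized as follows. Section~\ref{sec:notation} contains the
definitions. In Section~\ref{sec:target} we construct the codes and the target
graph. In Section~\ref{sec:cost} we introduce the cost of realizing a process on the
graphs which carry the codes. Section~\ref{sec:closure} contains the main technical
result, which says that the colorings of our random graphs have small cost.
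Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and open questions are
listed in Section~\ref{sec:discussion}.

\section{Notations and definitions}\label{sec:notation}

A \emph{soft-core graph} $\Hg$ is a finite set of states with positive node weights
$\alpha_s$ and positive symmetric edge weights $A_{ss'}$. We set
\[
\hom(\G,\Hg)=\sum_{\sigma}\prod_{v\in V(\G)}\alpha_{\sigma(v)}
\prod_{uv\in E(\G)}A_{\sigma(u)\sigma(v)},
\]
where $\sigma$ assigns states to the nodes. Let $Q_m(\G)$ be the set of laws of the
colored ball of radius $m$ around a uniform random node, as the coloring ranges over
all maps $V(\G)\to[m]$. A sequence is \emph{colored-neighborhood-convergent} if
$Q_m(\G_n)$ converges in the Hausdorff metric for every $m$. The same definition
applies to edge-colored graphs.

We write $H$ and $I$ for entropy and mutual information, $h$ for the binary entropy
function, and $\|\cdot\|$ for total variation. Let $\dep(A,B\mid\mathcal F)$ be the
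total variation distance between the conditional law of $(A,B)$ and the product of
its marginals. It does not increase when $A$ and $B$ are processed separately. By
Pinsker's inequality, $\E\dep(A,B\mid\mathcal F)\le I(A;B\mid\mathcal F)^{1/2}$.

We often use the following standard count. Suppose that $m$ pairs are formed by a
uniform matching, between two sets or within one set, of objects carrying values in a
fixed finite set. For any feasible empirical law $q$ of the matched values,
\begin{equation}\label{eq:count}
\pr(\text{the pairs have empirical law }q)=\exp\bigl(-mI(q)+O(\log m)\bigr),
\end{equation}
where $I(q)$ is the mutual information of $q$.

Throughout the paper
\[
d=82,\qquad \kappa=17,\qquad \rho=\frac1{4d},\qquad D=dK,\qquad
\epsilon_0=(1-\rho)^K,
\]
where $K>2d$ is a large integer fixed in Section~\ref{sec:target}. Until the last
step, our graphs are properly edge-colored by the $D$ colors $c=(a,b)\in[d]\times[K]$.
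We call $a$ the \emph{class} of the color. For a labeling $Y$ of the nodes of such a
graph $G$, the \emph{edge statistics} $\stat(G,Y)$ list, for each $c$, the empirical
law of the labels at the two ends of an edge of color $c$, normalized by $|V(G)|$.
Distances between edge statistics are summed over $c$. Rounding errors, loops and
multiple edges affect $o(n)$ edges in each construction below, and we discard those
edges without comment.

\begin{Defi}
A \emph{chain} $P$ consists of a finite set of types, a law $\pi$ on it, and a
symmetric coupling $W_c$ of $\pi$ with itself for each color $c$. A chain
\emph{with tiles} comes with an edge-colored graph $\Theta$ on the set of types,
having at most one edge of each class at each node. We require $\pi$ to be constant on
the components of $\Theta$, and $W_c(x,x')=\pi(x)$ if $xx'$ is an edge of color $c$.
The components of $\Theta$ are the \emph{tiles}. A \emph{port} is a pair $(x,c)$ such
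that $x$ has no edge of color $c$ in $\Theta$.
\end{Defi}

A chain without tiles is the case in which $\Theta$ has no edges.

Given integers $k$ and $L_*$, we define the random graph $G_n(P,k,L_*)$ as follows.
Take $\lfloor n\pi(x)\rfloor$ copies of each tile, where $x$ is any of its nodes. Each
copy draws $k$ independent uniform \emph{levels} in $\mathbb Z/L_*$. Each port $(x,c)$
of each copy draws a target type $y$ with probability $W_c(x,y)/\pi(x)$. For each
$j\le k$ it also draws one of the marks \emph{in}, \emph{out}, \emph{none}, with
probabilities $\rho,\rho,1-2\rho$.

Two ports are compatible if they have the same color, the target of each is the type
of the other, and the following holds for every $j$. Either both marks are
\emph{none}, or they are \emph{out} and \emph{in} and the $j$-th level increases by one
from the first tile to the second. We match compatible ports uniformly at random.
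The new edges are called \emph{external}, and the edges of the tiles \emph{internal}.
The $j$-th marks and levels form the $j$-th \emph{grading}.

The edge statistics of the types converge to $(W_c)$. The graph converges locally to
a random \emph{tree of tiles}, which is Markov across external edges. Given the types,
its $k$ gradings are independent. Distances between tiles count external edges. In a
finite graph, balls of tiles are always understood to be unfolded along
non-backtracking walks.

\section{A target graph which detects hidden codes}\label{sec:target}

\subsection{The codes}

\begin{prop}\label{prop:code}
There exist a finite field $\F$, a constant $\gamma>0$, and bipartite $d$-regular
graphs $\Gamma_j$ with girth tending to infinity, having the following property.
There are linear forms $\ell_{v,e}:\F^\kappa\to\F$, indexed by the incident pairs
$(v,e)$, such that any $\kappa$ forms at one node are linearly independent and the space
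\[
\mathcal C_j=\bigl\{(w_v)\in(\F^\kappa)^{V(\Gamma_j)}:\
\ell_{u,e}(w_u)=\ell_{v,e}(w_v)\text{ for all }e=uv\bigr\}
\]
has dimension at least $\gamma|V(\Gamma_j)|$.
\end{prop}

There are $41$ equations and only $17$ unknowns per node, so the dimension does not
come from counting constraints.

We use the following case of the results of Tian and Xiao (\cite{TX1} and
\cite[Section 2]{TX2}). Let $F_0$ be a totally real quartic field in which $3$ is
inert, for instance $\mathbb Q(\zeta_{16})^+$. Order its embeddings $\tau_0,\dots,\tau_3$
cyclically by Frobenius, and let $B$ be the quaternion algebra over $F_0$ ramified
exactly at $\tau_1$ and $\tau_3$. Take a sufficiently small level which is hyperspecial at $3$.
\begin{itemize}
\item The Shimura surface of $B$ has a smooth proper model at $3$. Let $X$ be its
geometric special fiber.
\item The two Goren--Oort divisors of $X$ meet transversally. Each is a disjoint
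union of projective lines with self-intersection $-2\cdot3^2$.
\item The lines of each divisor are indexed by the Shimura set of the totally definite
algebra over $F_0$ which is split at all finite places. The intersection points are
indexed by the corresponding set of Iwahori level at $3$, and incidence is given by
the two degeneracy maps.
\item Shrinking the level away from $3$ gives finite \'etale covers compatible with
these data.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:code}]
By the third property, the incidence graph of the lines is a union of quotients of the
Bruhat--Tits tree of degree $3^4+1=82$ by cocompact congruence lattices. Principal
congruence levels at powers of $5$ give normal chains of lattices with trivial
intersection, so the girth tends to infinity along them.

Choose compatible connected components $X_j\to X_1$ containing lines, and let
$N_j\to\infty$ be the degree. Let $\Delta_j$ be the union of the lines on $X_j$, and
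let $\Gamma_j$ be their incidence graph. Each line maps isomorphically onto its
image, so $|V(\Gamma_j)|=N_j|V(\Gamma_1)|$.

Let $\mathcal K$ be the canonical divisor of $X_j$. For a line $C$, adjunction gives
$\mathcal K\cdot C=-2+18=16$, while $\Delta_j\cdot C=82-18=64$. Hence $\Delta_j$ is
nef and $(\mathcal K-\Delta_j)\cdot\Delta_j<0$. So $\mathcal K-\Delta_j$ is not
effective, and $H^0(X_j,\mathcal K)$ injects into the sections on $\Delta_j$.

In characteristic zero the components of the surface are compact quotients of a
product of two discs. They satisfy $c_1^2=2c_2>0$, so $\chi(\mathcal O_{X_1})>0$ by
Noether's formula and invariance under specialization. By Serre duality,
\[
h^0(X_j,\mathcal K)\ge\chi(\mathcal O_{X_j})-1=N_j\,\chi(\mathcal O_{X_1})-1 .
\]

A section on $\Delta_j$ gives an element of the $17$-dimensional space
$H^0(\mathbb P^1,\mathcal O(16))$ on each line, and these elements agree at the
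intersection points. Take $\ell_{v,e}$ to be evaluation at the point $e$. Any $17$
evaluations on a line are independent. Pull back all bases and trivializations from
$X_1$. Then only finitely many coefficients occur, and they lie in a finite field
$\F$. The dimension of the solution space is unchanged by field extension. The
proposition follows after discarding finitely many $j$.
\end{proof}

We fix proper edge-colorings of the $\Gamma_j$ by the classes $[d]$. Set
$\delta_*=\gamma/(12\kappa)$, and fix $K$ so large that $\epsilon_0\le\delta_*$.

\subsection{The spin model}

An \emph{option} is a set $J$ of colors together with linear forms $\ell_c$ on
$\F^\kappa$ for $c\in J$, any $\kappa$ of which are independent. Let $\mathcal O$ be the
finite set of options. A \emph{spin} is a pair $\sigma=(o,w)$ with $o\in\mathcal O$ and
$w\in(\F^\kappa)^t$. Its \emph{value} at the color $c$ is $x_c=\ell_c(w)\in\F^t$ if
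$c\in J$, and $x_c=*$ otherwise. A spin has weight $1$ if $|J|\ge2\kappa$, and weight
$|\F|^{-\kappa t}$ otherwise.

Let $N=|\F|^t+1$ and $\lambda=1/(3N)$. An edge of color $c$ whose ends have the values
$x,x'$ at $c$ has weight
\begin{equation}\label{eq:psi}
\psi(x,x')=\sum_{y\in\F^t\cup\{*\}}\lambda^{\mathbf 1\{y\ne x\}+\mathbf 1\{y\neq x'\}} .
\end{equation}
This lies in $[1,2]$ if $x=x'$, and is at most $1/N$ otherwise. Let $Z(G)$ be the
partition function. Put $C_0=\log|\mathcal O|+D\log2$, which does not depend on $t$,
and fix $t$ with $\frac\gamma2t\log|\F|\ge C_0+3$.

\begin{lemma}\label{lem:gap}
Let $G=G_n(P,k,L_*)$.
\begin{enumerate}
\item[(a)] If $P$ has no tiles, then $\log Z(G)\le(C_0+1)|V(G)|$ with high probability.
\item[(b)] Suppose that $\pi$ is uniform, $V(\Theta)=V(\Gamma_j)$, and $\Theta$ contains all
but a fraction $3\delta_*$ of the edges of $\Gamma_j$. Then
$\log Z(G)\ge(C_0+2)|V(G)|$ for large $n$.
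\end{enumerate}
\end{lemma}

\begin{proof}
(a) Condition on everything drawn before the matching. Let $\tau$ denote these data
at a node, and $\tau_c$ the part which determines the compatibility of its port of color
$c$. By \eqref{eq:count}, $n^{-1}\log\E Z$ is at most $o(1)$ plus the maximum, over empirical laws, of
\[
H(\sigma\mid\tau)+\E\log(\text{weight of }\sigma)
+\frac12\sum_c\bigl(\log2-\theta_c\log N-I(x_c;x_c'\mid\tau_c)\bigr),
\]
where $\theta_c=\pr(x_c\ne x_c')$. Fano's inequality gives
\[
I(x_c;x_c'\mid\tau_c)\ge H(x_c\mid\tau,o)-\log2-\theta_c\log N .
\]
So the expression is at most
\[
C_0+H(w\mid\tau,o)+\E\log(\text{weight of }\sigma)-\frac12\sum_cH(x_c\mid\tau,o).
\]
Condition on $\tau$ and $o$. If $|J|\ge2\kappa$, then $J$ contains two disjoint sets of
$\kappa$ colors, and the values on each set determine $w$. Hence
$H(w)\le\frac12\sum_cH(x_c)$. If $|J|<2\kappa$, the weight of the spin cancels
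$H(w)\le\kappa t\log|\F|$. The maximum is therefore at most $C_0$, and Markov's
inequality gives the claim.

(b) At each node choose the option formed by its surviving edges of $\Gamma_j$ and
their linear forms. In each copy of $\Theta$, any $t$ elements of $\mathcal C_j$ give a
configuration in which the values agree on every edge. A node with fewer than
$2\kappa=34$ surviving edges has lost more than half of its edges. The fraction of
such nodes is at most $6\delta_*=\gamma/(2\kappa)$. Thus
$\log Z(G)\ge(\frac\gamma2t\log|\F|-o(1))|V(G)|$.
\end{proof}

\subsection{Removing the edge colors}

Let $m=D+1$ and $M_0=8mD$. Given $G$, subdivide every edge once. Give the original
nodes rank $1$, and give the subdivision nodes the rank $2,\dots,m$ corresponding to
the color of their edge. Attach $M_0i$ leaves to each node of rank $i$. Call the
resulting uncolored graph $\G(G)$.

\begin{lemma}\label{lem:gadget}
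There is a soft-core graph $\Hg$ such that
\[
0\le\log\hom(\G(G),\Hg)-\log Z(G)-E(G)\le\tfrac14|V(G)|
\]
for every $G$, where $E(G)$ is a fixed linear function of the numbers of nodes of
each rank.
\end{lemma}

\begin{proof}
The states of $\Hg$ are one state of rank $0$, the spins with rank $1$, and one copy of
$\F^t\cup\{*\}$ for each color, with the corresponding rank. Spins keep their
weights. A spin and a value $y$ of color $c$ interact with weight $1$ if $x_c=y$, and with
weight $\lambda$ otherwise. All other weights are $1$. Now multiply the weight of each
state of rank $j$ by $e^{-Mj^2}$. Multiply its interaction with the state of rank $0$ by
$e^{2Mj/M_0}$.

Call a node wrong if its state has the wrong rank, where leaves should have rank $0$.
By \eqref{eq:psi}, the configurations without wrong nodes contribute $e^{E(G)}Z(G)$, where
$E(G)=M\sum_v\operatorname{rank}(v)^2$.

Consider the coefficient of $M$ in the logarithm of the weight. A node of rank $i\ge1$
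in a state of rank $j$ contributes at most $i^2-(i-j)^2$, plus $2m/M_0$ for each wrong
neighbor which is not a leaf. A wrong leaf contributes at most $-1+2m/M_0$. So each
wrong node lowers the total by at least $1/2$. Resetting a wrong node changes the
remaining weights by a factor bounded independently of $M$. Hence
\[
\hom(\G(G),\Hg)\le e^{E(G)}Z(G)(1+Ce^{-M/2})^{|V(\G(G))|}
\]
with $C$ independent of $M$. Take $M$ large.
\end{proof}

\section{Realizing processes on the graphs of the codes}\label{sec:cost}

\subsection{Definition and basic properties}

Let $T$ be the $d$-regular tree, properly edge-colored by $[d]$. A \emph{process} is a
random labeling of $T$ by a countable set whose law is invariant under the
color-preserving automorphisms.

\begin{Defi}
A \emph{realization} of a process $\nu$ is a sequence of labeled graphs $\Gamma_j'$ on
$V(\Gamma_j)$, each a union of $d$ perfect matchings, which converges locally to $\nu$.
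Its cost is the limit superior of the fraction of the edges of $\Gamma_j$ missing from
$\Gamma_j'$. We let $\cost(\nu)$ be the infimum of the costs of the realizations.
\end{Defi}

The statistics of a realization are exact in the limit. All errors are paid for by
moving edges, and for this reason they will add up rather than propagate.

Suppose that the labels of $\nu$ mark some edges and attach a \emph{tag} to each half of
every marked edge. The tag includes the class of the edge. We say that $\nu$
\emph{splits} along the marked edges if, given the two tags of a marked edge, its two
sides are independent and the law of each depends only on its own tag. Let $p$ be the
joint law of the two tags. Then $\nu$ is generated piece by piece, using $p$ to cross
each marked edge. Let $q$ be another symmetric law with the same marginals which pairs
equal classes. We write $\nu^q$ for the process generated using $q$ instead.

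\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $\nu'$ is a factor of $\nu$ and independent i.i.d.\ labels, then
$\cost(\nu')\le\cost(\nu)$.
\item[(b)] If $\nu$ splits, then
$\cost(\nu^q)\le\cost(\nu)+\pr(e\text{ is marked})\|p-q\|$.
\item[(c)] Let $\nu,\tilde\nu$ be Markov chains on $T$ with the same labels. If their node
laws and their edge laws are within $\epsilon$, then
$\cost(\tilde\nu)\le\cost(\nu)+C\epsilon$, where $C$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Approximate the factor map by maps of finite range, apply these to a realization,
and diagonalize.

(b) In a realization of $\nu$, break each marked edge with probability $(p-q)^+/p$,
evaluated at its tags. The measures $(p-q)^+$ and $(q-p)^+$ have the same marginals. So
we can rematch the broken half-edges uniformly, subject to their tags having joint
frequencies proportional to $(q-p)^+$. In the local limit, a half-edge with tag $a$ leads
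to the tag $b$ with probability $q(b\mid a)$. Whether or not the edge was rematched, the
side beyond it has its original law given $b$. The limit is $\nu^q$.

(c) Let $\pi,\tilde\pi$ be the node laws and $W_a,\tilde W_a$ the edge laws. Put
$u=\min(1,\tilde\pi/\pi)$ and $\tilde u=\min(1,\pi/\tilde\pi)$, so that
$\pi u=\tilde\pi\tilde u$. Let
\[
Q_a=\min\bigl(W_a\cdot u\otimes u,\ \tilde W_a\cdot\tilde u\otimes\tilde u\bigr).
\]
Under $\nu$, keep each node with probability $u$. Keep each edge between kept nodes with
probability $Q_a/(W_a\cdot u\otimes u)$. Do the same under $\tilde\nu$.

In both cases a kept node of type $x$ has, independently for each $a$, a kept edge to a
node of type $y$ with probability $Q_a(x,y)/(\pi u)(x)$. Thus the kept forests have the same
law, and they contain all but a fraction $C\epsilon$ of the edges. In a realization of $\nu$,
relabel the other nodes according to $\tilde\pi(1-\tilde u)$. Rematch the other
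half-edges uniformly, with the joint frequencies of type and kept status that they have
under $\tilde\nu$. This realizes $\tilde\nu$.
\end{proof}

The next lemma bounds the cost by the dependence between distant labels.

\begin{lemma}\label{lem:glue}
Let $\omega$ be a Markov chain on $T$ which designates a set of internal edges with finite
components. Given $\omega$, let $X$ be a finite-valued Markov chain whose node and edge laws
depend only on the values of $\omega$ at that node or edge. For an edge $e$, let
$\partial,\partial'$ be the values of $X$ at distance $R$ from its two ends, on the
respective sides. Then
\[
\cost(\omega,X)\le\cost(\omega)+
\E\bigl[\mathbf 1\{e\text{ is not internal}\}\dep(\partial,\partial'\mid\omega)\bigr].
\]
\end{lemma}

\begin{proof}
Give the edges i.i.d.\ uniform times in $[N_0]$. Call an edge \emph{early} if no other
edge within distance $2R+2$ has the same time. We maintain a set of \emph{glued} edges,
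determined by $\omega$ and the times. Given these data, the components of the glued set
carry independent copies of the chain $X$. Initially the glued edges are the internal
ones, and this state is a factor of $\omega$ and i.i.d.\ labels.

In round $i$ we glue the early non-internal edges of time $i$. Tag each half of such an
edge $e$ with two things. The first is $\omega$ and the times within distance $3R+3$ on both
sides. The second is the vector of values of $X$ at distance $R$ in its own glued component.
The current process splits along these edges, and the two vectors are conditionally
independent.

Let $q$ be the law of the tags when $e$ is glued. It has the same marginals, because a
Markov chain restricts consistently to subtrees. The two vectors are subvectors of
$\partial$ and $\partial'$. So Lemma~\ref{lem:basic}(b) replaces the law of the tags by $q$ at a
cost of at most $\dep(\partial,\partial'\mid\omega)$ per edge, on average.

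Next resample the values at distance less than $R$ from each such edge, from their law
given the two vectors with the edge glued. These regions are disjoint, and this step is a
factor. The labels outside the regions now have the desired law, and by the Markov
property so do the labels inside.

Finally, glue all the remaining edges by Lemma~\ref{lem:basic}(b), using the values of $X$ at
their endpoints in the tags. Their density tends to $0$ as $N_0\to\infty$.
\end{proof}

\subsection{Hiding the code}

Let $P$ be a chain. Give the edges of $T$ i.i.d.\ labels $b$, equal to $0$ with probability
$\epsilon_0$ and otherwise uniform in $[K]$. Given these, put a Markov chain of types on $T$. An edge
of class $a$ with label $b\ne0$ has the law $W_{(a,b)}$, and an edge with label $0$ has
independent ends. We call this process $S(P)$, and we write $\cost(P)=\cost(S(P))$. It is the
restriction of $P$ to a sparse random set of edges.

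If $P$ has tiles, call an edge of $S(P)$ internal when it follows an edge of $\Theta$. Each new
edge is internal with conditional probability at most $1/K$. So the internal components
are dominated by a subcritical branching process, uniformly in $P$.

\begin{prop}\label{prop:plant}
Let $P$ be a chain, let $\epsilon>0$, and let $g$ be an integer. There is a chain $\tilde P$ with tiles
such that the following hold.
\begin{enumerate}
\item[(a)] The law $\tilde\pi$ is uniform on $V(\Theta)=V(\Gamma_j)$ for some $j$. The graph $\Theta$ has
girth greater than $g$. It contains all but a fraction $\cost(P)+\epsilon_0+\epsilon$ of the
edges of $\Gamma_j$.
\item[(b)] Some map from the types of $\tilde P$ to those of $P$ takes $(\tilde W_c)$ to within
$\epsilon$ of $(W_c)$.
\item[(c)] $\cost(\tilde P)\le\cost(P)+\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a realization $\Gamma_j'$ of $S(P)$ with nearly optimal cost. Let $\Theta$ consist of its edges with
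nonzero labels, colored by $(a,b)$, after deleting $o(|V(\Gamma_j)|)$ edges to remove short
cycles. Each node carries a type of $P$.

Among the nodes with a port of color $c$, the law of this type tends to $\pi$. Choose a symmetric
coupling of that law with itself which tends to $W_c$. Define $\tilde W_c$ on ports by sampling two
types from this coupling, and then two uniform ports with those types. For large $j$ this gives
(a) and (b).

For (c), label each node of $S(\tilde P)$ by its rooted internal component, with the $P$-types and
the labels $b$ on it. This is a Markov chain, because the other edges are glued through
$P$-types only. Compare it with the following chain. In $S(P)$, declare each edge with nonzero label
internal independently with probability $(1-\epsilon_0)/K$, and label the nodes by their components in
the same way. This is a factor of $S(P)$ and i.i.d.\ labels.

Since $\Gamma'_j$ converges locally to $S(P)$, the node and edge laws of the first chain converge in total
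variation to those of the second. Apply Lemma~\ref{lem:basic}(c). The positions in $\Theta$ can then be sampled
independently for each finite component, which is a factor.
\end{proof}

\section{Colorings of the random graphs have small cost}\label{sec:closure}

\begin{prop}\label{prop:closure}
For every $\epsilon>0$ there exists $g$ with the following property. Let $P$ be a chain whose tiles have
girth greater than $g$, and let $\Y$ be a finite set. Then there exist $k$ and $L_*$ such that the following
holds for $G_n=G_n(P,k,L_*)$ and any labelings $Y^0_n:V(G_n)\to\Y$, which may depend on $G_n$.

There is a chain $P'$ with $\cost(P')\le\cost(P)+\epsilon$, and a map $\phi$ from its types to $\Y$, such that
\[
\limsup_n\pr\bigl(\|\stat(G_n,Y_n^0)-\phi(W')\|\le\epsilon\bigr)>0 .
\]
\end{prop}

The intuition is as follows. By Lemma~\ref{lem:glue}, we need to show that distant labels on the two sides
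of an edge are nearly independent. A coloring has bounded entropy, so it is nearly independent of one of the $k$
gradings. Along that grading, distant information can be computed from one level in every $L$. Such
information has tiny entropy. It therefore cannot be correlated across the other edges, which are random.

There is one complication. Lemma~\ref{lem:glue} concerns a Markov approximation of the coloring, and not the coloring
itself. We handle this by moving a few edges, and we show that the graph remains almost uniformly random.

Below, $C$ denotes constants depending only on $D$. It suffices to prove the proposition with $C\epsilon$ in
place of $\epsilon$. We assume that $\epsilon<1/2$ and $|\Y|\ge2$.

\subsection{Choice of parameters and of the coloring}

Choose $g$ so that an edge of $S(P)$ touches an internal component with more than $g$ nodes with probability at most
$\epsilon$. Call such components \emph{large}. By the girth assumption, every other component embeds in its tile.

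Let $\Lambda=(1+\log|\Y|)/\epsilon$, and let $\eta>0$ be small in terms of $\epsilon$ and $\Lambda$. Let $b(r)$ bound the number of
nodes in a ball of tiles of radius $r$. Put
\[
L(r)=\lceil b(r)\log|\Y|/\eta\rceil,\qquad r_1=1,\qquad r_{i+1}=r_i+L(r_i)+1 .
\]
Let $L_*$ be the product of the $L(r_i)$ for $i\le i_*=\lceil\log|\Y|/(\epsilon\eta)\rceil$. The number $k$ is chosen in
Section~\ref{sec:markov}, in terms of these parameters only.

By compactness there is $W^*$ such that, along a subsequence, $\|\stat(G_n,Y_n^0)-W^*\|\le\epsilon$ with probability bounded
below. Given $G=G_n$, sample $Y$ with probability $e^{-\mathcal U(G,Y)}/\Xi(G)$, where
\[
\mathcal U(G,Y)=\Lambda|V(G)|\,\|\stat(G,Y)-W^*\|
\]
and $\Xi(G)$ is the normalization. On the event above, $\|\stat(G,Y)-W^*\|\le2\epsilon$ with high probability.
Independently, declare each external edge \emph{closed} with probability $\epsilon$, and \emph{open} otherwise. The
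\emph{environment} $\omega$ consists of the tiles, their types, the gradings, and the open and closed marks.

By compactness again, there are events of probability $e^{-o(n)}$ on which the local statistics converge to those of a fixed process
$(\omega,Y)$ on the tree of tiles, with the following properties.
\begin{itemize}
\item The environment has its original limiting law.
\item The edge statistics of $Y$ are within $2\epsilon$ of $W^*$.
\item The open and closed marks are independent of $Y$ and of the rest of $\omega$.
\end{itemize}
Fix the data at all tiles and ports, including which ports are closed, so that the event still has probability $e^{-o(n)}$. Before
conditioning on the event, $G$ is uniform on the set $\Omega$ of compatible matchings. From now on we condition on it. This multiplies
probabilities by at most $e^{o(n)}$, so
\begin{equation}\label{eq:start}
\begin{aligned}
H(G)&\ge\log|\Omega|-o(n),\\
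H(G,Y)&\ge\log|\Omega|+\E[\mathcal U(G,Y)+\log\Xi(G)]-o(n).
\end{aligned}
\end{equation}

For a tile $U$, let $\omega^s_U$ be the environment within distance $s$. For an external edge $e=UU'$, let $\omega_e^s$ be the environment
on its two sides, to distance $s-1$ from $U$ and from $U'$ respectively. Exchanging partners between edges with the same $\omega_e^s$
leaves every $\omega_U^s$ unchanged, by induction on the radius. We use the same fact for balls labeled by $Y$.

\begin{lemma}\label{lem:test}
Let $G'$ be a random element of $\Omega$ with $H(G')\ge\log|\Omega|-\beta n$. Suppose that the port data designate at least $\alpha n$
external edges as \emph{test edges}. Suppose that their ports carry values in a fixed finite set, which are computable from the other
edges and from side information of entropy at most $\sigma n$. If the empirical law of $(\omega_e^s,A,A')$ over the test edges has a
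deterministic limit, where $A,A'$ are the two values, then in the limit
\[
\alpha\, I(A;A'\mid\omega_e^s)\le\beta+\sigma .
\]
\end{lemma}

\begin{proof}
Reveal all the $\omega_U^s$ and all the edges which are not test edges. Call this information $\mathcal I$. The elements of $\Omega$ consistent with
$\mathcal I$ are the matchings of the test ports which respect the values of $\omega_e^s$. If there are $N(\mathcal I)$ of them, then
$H(\mathcal I)+\E\log N(\mathcal I)\le\log|\Omega|$.

Next reveal the side information, which determines the values at the ports. By \eqref{eq:count}, the remaining entropy is at most
$\E\log N(\mathcal I)-\alpha nI(A;A'\mid\omega_e^s)+o(n)$. Add the three contributions.
\end{proof}

\subsection{The Markov approximation}\label{sec:markov}

All averages below are over a typical external edge $e$. Let $Y^j$ and $Y'^j$ be the labels on the two sides of $e$ which are reached from its
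ends by at most $j$ open external edges. Put $I_j=I(Y^j;Y'^j\mid\omega)$. This quantity is the same whether $e$ is open or closed.

Apply Lemma~\ref{lem:test} to $G$, with the closed edges as test edges and $Y$ as side information, and let $s\to\infty$. We obtain
$I_j\le\log|\Y|/\epsilon$ for all $j$. Since $I_j$ is nondecreasing, some $r=r_i$ with $i\le i_*$ satisfies
$I_{r+L}-I_{r-1}\le\eta$, where $L=L(r)$. Write $\xi_e=(Y^{r-1},Y'^{r-1})$. The chain rule gives
\begin{equation}\label{eq:defect}
I(Y^{r+L};Y'^{r+L}\mid\xi_e,\omega)\le\eta .
\end{equation}

Let $X_U$ be the labeling of the open ball of radius $r$ around $U$, and let $p_U$ be its conditional law given $\omega$. If $e=UU'$ is open, then
both $X_U$ and $X_{U'}$ determine $\xi_e$. Given $\omega$, define the \emph{ideal chain} on the tree of tiles as follows. Its marginals are the
$p_U$. The two sides of an open edge share $\xi_e$ and are independent given it. The two sides of a closed edge are independent.

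Explore each side of $e$ as in $S(P)$. At each node reached, and for each class other than that of the edge just used, follow no edge with probability
$\epsilon_0$. Otherwise follow the edge of a uniform color in that class. Stop at closed edges. Discard every large internal component, together with
everything behind it.

Let $\partial_\ell$ record the explored shape up to $\ell$ external edges, and the values $X_U$ of the ideal chain at the tiles reached after exactly
$\ell$ external edges. Let $\partial'_{\ell'}$ be the same on the other side. By the Markov property,
$\dep(\partial_\ell,\partial'_{\ell'}\mid\omega)$ is nonincreasing in $\ell$ and $\ell'$. Our goal is to bound
\[
\theta=\E\dep(\partial_L,\partial'_L\mid\omega).
\]

We can also drive the exploration by a grading. Call an external edge \emph{available} at a tile if its mark there is \emph{in}. Make each internal edge
available independently with probability $\rho$. In each class, follow a uniformly chosen available edge if there is one. When the grading is not
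conditioned on, this gives the same exploration, since $\epsilon_0=(1-\rho)^K$.

Let $\Phi$ list the types and the open and closed marks within distance $L+r+1$ of $e$, together with the laws $p_U$ within distance $L$. We round these
laws so finely that the law of the ideal chain on any explored shape is determined up to $\epsilon/10$ in total variation. Then $H(\Phi)$ is bounded
independently of $k$ and $Y$. The gradings are independent given the types. So one of them has conditional mutual information at most $H(\Phi)/k$ with $\Phi$.

Fix such a grading, and take its levels modulo $L$ as elements of $\{0,\dots,L-1\}$. Call an open external edge a \emph{test edge} if it is unmarked in this grading.
Let $\ell,\ell'$ be the levels of its ends. Let $\theta'$ be the average over test edges of $\dep(\partial_\ell,\partial'_{\ell'}\mid\omega)$, with the
explorations driven by the grading.

If the grading were independent of $\Phi$ given the types, monotonicity would give $\theta\le\theta'$, up to the rounding error. By Pinsker's inequality we can
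therefore fix $k$, independently of $Y$, so that
\begin{equation}\label{eq:theta}
\theta\le\theta'+\epsilon .
\end{equation}

\subsection{Passing messages and repairing the graph}

Give each port private random bits for the exploration of its own tile. All entropies in this subsection are conditional on these bits.

We define the \emph{message} of a port of a tile $U$. It is empty if the internal component explored from the port is large. Otherwise it consists of that
exploration and the following. If $U$ has level $0$, it contains $X_U$. If $U$ has positive level, it contains the messages received along the open incoming edges
which the exploration selects.

For the ideal chain, the message at level $\ell$ is $\partial_\ell$. In a finite graph the messages are computable from the edges of the grading and the values
$X_U$ at level $0$. By the choice of $L$, these values have total entropy at most $\eta n+o(n)$.

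We now modify $G$ so that the messages have nearly their ideal law. Fix a large $s$. We write $o_s(1)$ for an error which tends to $0$ when $n\to\infty$ and then
$s\to\infty$, with all the other parameters fixed.

We process the open edges of the grading which enter the levels $1,\dots,L-1$, in order of level. Within a level we process one port of each type of tile at a time.
This gives a bounded number of rounds, in each of which a tile receives at most one message. For an edge $e$ of the current round, directed from $U$ to $U'$, put
\[
z=(\omega_e^s,\xi_e),\qquad a=\text{the message sent along }e,\qquad
b=(\omega^s_{U'},X_{U'},\text{ messages already received by }U').
\]
Among the edges with a given $z$, let $p$ be the empirical law of $(a,b)$, let $q$ be the product of its marginals, and let $\delta_z=\|p-q\|$. Break each edge with
probability $(p-q)^+/p$. Rematch the broken ports within this class uniformly, subject to the joint frequencies $(q-p)^+$.

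After the round, $a$ and $b$ are empirically independent given $z$. No $\omega_U^s$ and no $X_U$ has changed, and neither has $\stat(G,Y)$. Let $G'$ be the graph
obtained after the last round.

\begin{lemma}\label{lem:repair}
The fraction $\delta$ of external edges which are broken satisfies $\delta\le\sqrt\eta+o_s(1)$. On the test edges of $G'$, the joint law of $\omega_e^s$ and the two messages is
within $C\sqrt\eta+o_s(1)$ of its law for the ideal chain.
\end{lemma}

\begin{proof}
By martingale convergence, the conditional law of $(Y^{r+L},Y'^{r+L})$ given $\omega$ is within $o_s(1)$ of its law given $\omega_e^s$. The two sides of $\omega$ are
independent given $\omega_e^s$. Together with \eqref{eq:defect}, this shows the following. Given $z$, the pairs
\begin{equation}\label{eq:sides}
(\text{one side of }\omega,\ Y^{r+L})\quad\text{and}\quad(\text{the other side of }\omega,\ Y'^{r+L})
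\end{equation}
are within $\sqrt\eta+o_s(1)$ of being independent, on average over $e$.

As $n\to\infty$, a round has the following effect on the received messages. Each receiver either keeps its message, or replaces it by a fresh sample whose law depends only on $(z,b)$.
This is the law of large numbers for a uniform matching with prescribed frequencies. So, in the limit, all messages are local functions of the \emph{original} process
$(\omega,Y)$ and of independent randomness.

Let $e$ be a test edge, or an edge which is about to be processed. No message has yet crossed $e$. Messages travel along at most $L$ open edges. Hence everything computed on one
side of $e$ depends only on $z$, on the corresponding pair in \eqref{eq:sides}, and on randomness on that side. It follows that the two computations are within
$\sqrt\eta+o_s(1)$ of being independent given $z$, on average over $e$. Summing over the rounds gives the bound on $\delta$.

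Next we claim that, for every level, the joint law of $\omega_U^s$, $X_U$ and the messages received by $U$ is within $o_s(1)$ of the ideal one. We use induction on the rounds. The claim for
the sender gives it for $(z,a)$. After the round, $a$ is independent of $b$ given $z$. In the ideal chain, $a$ is independent of $b$ given $(\omega,\xi_e)$. Its conditional law given
$(\omega,\xi_e)$ is within $o_s(1)$ of its law given $z$, by martingale convergence. This completes the induction.

Finally consider a test edge. Each message has its ideal law given $z$, up to $o_s(1)$. The two messages are nearly independent given $z$, as shown above. Test edges form a fraction at least
$1/4$ of the external edges, so the second statement follows.
\end{proof}

The point of the next lemma is that its bound does not involve the size of the alphabet of $X$.

\begin{lemma}\label{lem:entropy}
$H(G')\ge\log|\Omega|-C\bigl(h(\delta)+\Lambda\delta\bigr)n-o(n)$.
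\end{lemma}

\begin{proof}
Let $G^-$ and $G^+$ be the graphs before and after one round. Then
\[
H(G^+,Y)=H(G^-,Y)+H(G^+\mid G^-,Y)-H(G^-\mid G^+,Y).
\]
Let the class $z$ contain $n_z$ edges, of which $m_z=\delta_zn_z+o(n)$ are broken. The classes can be read off from $(G^+,Y)$. To recover $G^-$ it suffices to specify the broken set and a
matching of it within each class. Thus
\[
H(G^-\mid G^+,Y)\le\E\sum_z\bigl(n_zh(\delta_z)+\log m_z!\bigr)+o(n).
\]

The law $(q-p)^+/\delta_z$ has density at most $1/\delta_z$ with respect to the product law $q$. So its mutual information is at most $\log(1/\delta_z)$. By \eqref{eq:count},
\[
H(G^+\mid G^-,Y)\ge\E\sum_z\bigl(\log m_z!-n_z\delta_z\log(1/\delta_z)\bigr)-o(n).
\]
The factorials cancel. Summing over the rounds and using the concavity of $h$, we obtain
\begin{equation}\label{eq:joint}
H(G',Y)\ge H(G,Y)-Ch(\delta)n-o(n).
\end{equation}

On the other hand, Gibbs' inequality gives $H(Y\mid G')\le\E[\mathcal U(G',Y)+\log\Xi(G')]$. Here $\mathcal U(G',Y)=\mathcal U(G,Y)$. Moving one edge changes the energy of every labeling
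by at most $C\Lambda$, so $\log\Xi(G')\le\log\Xi(G)+C\Lambda\delta n+o(n)$. Subtract this bound on $H(Y\mid G')$ from \eqref{eq:joint}, and use \eqref{eq:start}.
\end{proof}

Apply Lemma~\ref{lem:test} to $G'$, conditionally on the private bits. The values are the messages, and the side information consists of the $X_U$ at level $0$. There are at least $n$ test edges.
Hence the two messages on a test edge have mutual information at most $C(h(\delta)+\Lambda\delta)+\eta$ given $\omega_e^s$.

Now use Pinsker's inequality and Lemma~\ref{lem:repair}, and let $s\to\infty$. This gives
\[
\theta'\le C\bigl(h(\sqrt\eta)+\Lambda\sqrt\eta\bigr)^{1/2}+C\sqrt\eta .
\]
For small $\eta$ the right side is at most $\epsilon$. By \eqref{eq:theta},
\begin{equation}\label{eq:small}
\theta\le2\epsilon .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:closure}}

We first make the ideal chain depend on a finite part of the environment. Replace $p_U$ by its conditional expectation given $\omega_U^s$. On each open edge choose a symmetric coupling of the two new laws
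which depends only on the two balls. By martingale convergence, it can be chosen within $o_s(1)$ of the ideal coupling on average. On closed edges use the product coupling. For large $s$, the new chain
satisfies \eqref{eq:small} with $3\epsilon$ in place of $2\epsilon$.

Let $B$ be the chain whose type at a node is its position in its tile $U$, together with $\omega_U^s$. Internal edges copy the ball, and external edges have the law given by the tree of tiles. Let $P'$ be obtained
from $B$ by adding $X_U$ to the type. It is copied along internal edges, and coupled as above along external edges. Let $\phi$ read from $X_U$ the label of the node itself. Then $\phi(W')$ differs from the edge
statistics of $Y$ only through the closed edges and an error $o_s(1)$. So it is within $C\epsilon$ of $W^*$.

It remains to bound the cost. In each of $S(P)$, $S(B)$ and $S(P')$, mark the external edges which touch a large internal component. Tag each half of a marked edge by its labeled component. The process splits
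along these edges. Write $S^\circ$ for the version in which the two tags are independent. By Lemma~\ref{lem:basic}(b), the costs of $S$ and $S^\circ$ differ by at most $\epsilon$.

We claim that $S^\circ(B)$ is a factor of $S^\circ(P)$ and i.i.d.\ labels. After removing the marked edges and those with label $0$, each cluster is either a single large component or embeds in the tree of tiles.
So we only need to sample the rest of the environment around each cluster, from its conditional law. The grading marks and the open and closed marks are independent across external edges. The subtrees
hanging off a cluster are conditionally independent. The levels of each grading are determined by one uniform choice for each component formed by the internal edges and the edges of that grading. These
components are finite, because $d(1/K+2\rho)<1$. This proves the claim.

Finally, apply Lemma~\ref{lem:glue} to $S^\circ(P')$ over $S^\circ(B)$. The latter is a Markov chain once the nodes are labeled by their internal components and the marks on the incident edges. Take
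$R=(L+1)(g+1)$. A path of length $R$ which avoids large components crosses at least $L$ external edges. So the labels at distance $R$ are obtained by processing $\partial_L$ and $\partial'_L$ separately.
The additional cost is therefore at most $3\epsilon$. Altogether,
\[
\cost(P')\le\cost(P)+5\epsilon . \qquad\qed
\]

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first note that edge statistics control $Q_i$. For each $i$ there is a finite set $\Y_i$ with the following use. Given an edge-colored graph $G$, choose colorings whose statistics form a $2^{-i-2}$-net of
$Q_i(G)$. Their number is bounded in terms of $i$. Let $Y^0(v)\in\Y_i$ record all these colorings on the unfolded ball of radius $i$ around $v$. The records at adjacent nodes agree on their overlap.

Suppose that another graph $\tilde G$ has a labeling whose edge statistics are within $\epsilon$ of $\stat(G,Y^0)$. Then the records agree on all but a fraction $O(\epsilon)$ of its edges. So at all but a
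fraction $O(D^i\epsilon)$ of its nodes, the record describes the actual unfolded ball. Suppose also that in both graphs almost all balls of radius $i$ are regular trees. Then for small $\epsilon$,
\begin{equation}\label{eq:incl}
Q_i(G)\text{ lies in the }2^{-i}\text{-neighborhood of }Q_i(\tilde G).
\end{equation}

We construct chains $P_i$ with $\cost(P_i)<\delta_*$ and graphs $G_i$ by induction. Let $P_1$ have one type, so that $\cost(P_1)=0$. Given $P_i$, choose $\epsilon_i>0$ so small that
$\cost(P_i)+2\epsilon_i<\delta_*$, and small enough for \eqref{eq:incl} at the steps $i-1$ and $i$. Let $g_i\ge2i+2$ be at least the number given by Proposition~\ref{prop:closure} for $\epsilon_i$.

If $i$ is even, let $\tilde P_i=P_i$, regarded as a chain without tiles. If $i$ is odd, let $\tilde P_i$ be given by Proposition~\ref{prop:plant}, with parameters $\epsilon_i$ and $g_i$.

Apply Proposition~\ref{prop:closure} to $\tilde P_i$, the alphabet $\Y_i$, and the labelings $Y^0$ above. It gives a chain $P_{i+1}$ with $\cost(P_{i+1})<\delta_*$. For infinitely many $n$, with probability
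bounded below, the graph $G_n(\tilde P_i,k,L_*)$ has $\stat(G_n,Y^0)$ within $\epsilon_i$ of the edge laws of $P_{i+1}$ under $\phi$. Let $G_i$ be such a graph, with $n$ large. We may also require the following
properties, which hold with high probability.
\begin{itemize}
\item The conclusion of Lemma~\ref{lem:gap} holds: part (a) for even $i$, and part (b) for odd $i$. The hypothesis of (b) holds because $\cost(P_i)+\epsilon_0+\epsilon_i\le3\delta_*$.
\item All but a fraction $\epsilon_i$ of the balls of radius $i$ are $D$-regular trees.
\item The types give a labeling by the types of $P_i$ whose edge statistics are within $2\epsilon_i$ of those of $P_i$.
\end{itemize}

By the last property, $G_{i+1}$ has a labeling whose edge statistics are within $\epsilon_i+2\epsilon_{i+1}$ of $\stat(G_i,Y^0)$. So \eqref{eq:incl} holds for $G=G_i$ and $\tilde G=G_{i+1}$. For each $m$ and all
$i\ge m$, it follows that $Q_m(G_i)$ lies in the $2^{-i}$-neighborhood of $Q_m(G_{i+1})$. The errors are summable, so any two subsequential Hausdorff limits contain each other. Thus the edge-colored sequence
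$G_i$ is colored-neighborhood-convergent.

Let $\G_i=\G(G_i)$. A coloring of $\G_i$ is encoded by a labeling of $G_i$, in which each node records the colors on its leaves, its adjacent subdivision nodes and their leaves, and itself. A labeling of another
$G_{i'}$ with close neighborhood statistics is consistent on almost all edges. It therefore yields a coloring of $\G_{i'}$ with close statistics. Hence $\G_i$ is colored-neighborhood-convergent. Its degrees are
bounded, and it converges locally to a tree.

Finally, the ratios $|V(\G_i)|/|V(G_i)|$ and $E(G_i)/|V(G_i)|$ converge. By Lemmas~\ref{lem:gap} and~\ref{lem:gadget}, the quantity
\[
\frac{\log\hom(\G_i,\Hg)-E(G_i)}{|V(G_i)|}
\]
is at most $C_0+\frac54$ for even $i$, and at least $C_0+2$ for odd $i$. So $f(\G_i,\Hg)$ does not converge. \qed

\section{Discussion}\label{sec:discussion}

\subsection{Why the colorings do not see the code}

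Any fixed number of codewords of $\mathcal C_j$, together with the subgraph which carries them, is just a coloring. The next graph in the sequence contains a coloring with the same statistics, on a random subgraph
which carries very few codewords. What distinguishes the two graphs is the existence of one subgraph with exponentially many codewords. Proposition~\ref{prop:closure} shows that there is always room for another
such subgraph, however many colorings have been accumulated.

\subsection{Open questions}

Our graphs are not covers of one another. A tower of finite covers is always colored-neighborhood-convergent, and it would be interesting to know whether it is always right-convergent.

The target $\Hg$ is very large and designed for the purpose. We do not know whether the free energy of a classical model, such as the hard-core model or the antiferromagnetic Ising model, is determined by the
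local-global limit.

Finally, Proposition~\ref{prop:code} is the only place where we use algebraic geometry. An elementary replacement for it would make the whole construction combinatorial.

\begin{thebibliography}{BCKL}
\bibitem[ABL]{ABL} D. Airey, L. Bowen and F. Lynch, \emph{A topological dynamical system with two different positive sofic entropies}, Trans. Amer. Math. Soc. Ser. B 9 (2022).
\bibitem[BS]{BS} \'A. Backhausz and B. Szegedy, \emph{On large girth regular graphs and random processes on trees}, arXiv:1406.4420.
\bibitem[BR]{BR} B. Bollob\'as and O. Riordan, \emph{Sparse graphs: metrics and random models}, Random Structures Algorithms 39 (2011), 1--38.
\bibitem[BCG]{BCG} C. Borgs, J. Chayes and D. Gamarnik, \emph{Convergent sequences of sparse graphs: A large deviations approach}, arXiv:1302.4615.
\bibitem[BCKL]{BCKL} C. Borgs, J. Chayes, J. Kahn and L. Lov\'asz, \emph{Left and right convergence of graphs with bounded degree}, arXiv:1002.0115.
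\bibitem[Bo]{Bo} L. Bowen, \emph{The ergodic theory of free group actions: entropy and the $f$-invariant}, Groups Geom. Dyn. 4 (2010).
\bibitem[DLZ]{DLZ} I. Dinur, S. Liu and R. Y. Zhang, \emph{New codes on high dimensional expanders}, arXiv:2308.15563.
\bibitem[GS]{GS} D. Gamarnik and M. Sudan, \emph{Limits of local algorithms over sparse random graphs}, Ann. Probab. 45 (2017).
\bibitem[HLS]{HLS} H. Hatami, L. Lov\'asz and B. Szegedy, \emph{Limits of local-global convergent graph sequences}, arXiv:1205.4356.
\bibitem[KT]{KT} S. Kopparty and I. Tamo, \emph{Algebraic expander codes}, arXiv:2603.24788.
\bibitem[KRU]{KRU} S. Kudekar, T. Richardson and R. Urbanke, \emph{Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC}, IEEE Trans. Inform. Theory 57 (2011).
\bibitem[RV]{RV} M. Rahman and B. Vir\'ag, \emph{Local algorithms for independent sets are half-optimal}, Ann. Probab. 45 (2017).
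\bibitem[Se]{Se} J.-P. Serre, \emph{Two letters on quaternions and modular forms (mod $p$)}, Israel J. Math. 95 (1996).
\bibitem[Ta]{Ta} R. M. Tanner, \emph{A recursive approach to low complexity codes}, IEEE Trans. Inform. Theory 27 (1981).
\bibitem[TX1]{TX1} Y. Tian and L. Xiao, \emph{On Goren--Oort stratification for quaternionic Shimura varieties}, Compos. Math. 152 (2016); arXiv:1308.0790.
\bibitem[TX2]{TX2} Y. Tian and L. Xiao, \emph{Tate cycles on some quaternionic Shimura varieties mod $p$}, Duke Math. J. 168 (2019); arXiv:1410.2321.
\bibitem[TVZ]{TVZ} M. Tsfasman, S. Vl\u{a}du\c{t} and T. Zink, \emph{Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound}, Math. Nachr. 109 (1982).
\end{thebibliography}

\end{document}
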